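\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\ch}{\circ_{\mathrm{h}}}
\DeclareMathOperator{\add}{add}
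\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Symmetric bimodules and cells with local units]
{Symmetric bimodules, cells with local units\\ and their $2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple transitive $2$-representations of the $2$-category of projective symmetric bimodules for any action of a finite group on any finite dimensional algebra, in any characteristic. We deduce this from a theorem on finitary $2$-categories which assumes no adjunctions: if a two-sided cell has left local units, then the simple transitive $2$-representations with this apex correspond to the indecomposable exact module categories over a finite tensor category. The main step is to show that the necessary duals exist automatically. The hypothesis on the cell can be neither dropped nor replaced by its mirror image.
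\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Finitary $2$-categories \cite{MM1} are categorical counterparts of finite dimensional algebras, and simple transitive $2$-representations \cite{MM5} play the role of their simple modules. Each simple transitive $2$-representation determines a two-sided cell, its apex, so the classification problem can be treated one cell at a time. For the $2$-category of projective bimodules over an algebra $A$, the problem was solved in \cite{MM5} under a self-injectivity assumption, and in \cite{MMZ1} in general.

If a finite group $G$ acts on $A$, there is an equivariant version $\cG_A$ of this $2$-category, the $2$-category of projective symmetric bimodules. Mazorchuk, Miemietz and Zhang \cite[Theorem~17]{MMZ2} showed that its simple transitive $2$-representations with a given apex are parametrized by the pairs $(K,\omega)$, where $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$. They assume that $G$ is abelian, of order invertible in $\Bbbk$, and preserves each block of $A$ and a complete set of primitive idempotents. They also assume that $A$ is basic and weakly symmetric, with no simple block. Hristova and Miemietz \cite{HM} extended the classification to non-abelian groups of invertible order acting on basic self-injective algebras. Self-injectivity provides $\cG_A$ with adjunctions, which the $\mathcal{H}$-cell reduction of \cite{MMMZ,MMMTZ} requires.

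Theorem~\ref{thmsym} below removes all these assumptions. For the cell of projective bimodules, the simple transitive $2$-representations are the categories of projective modules over the twisted skew group algebras $A\rtimes_\omega K$, with $(K,\omega)$ taken up to conjugacy in $G$. For the cell attached to a non-simple block, $G$ has to be replaced by the stabilizer of the block. If the characteristic divides the order of the stabilizer of a block, there is one further cell, which carries one simple transitive $2$-representation.

It is natural to ask whether every two-sided cell $\cJ$ of every finitary $2$-category is governed in this way by a finite tensor category, generalizing $\Rep(G)$. Our main result, Theorem~\ref{thmmain}, says that this is so whenever $\cJ$ has \emph{left local units}. This means that, in the $\cJ$-simple quotient, each $P\in\cJ$ admits a $2$-morphism $Q\to\one$ with $Q\in\add\cJ$ for which $QP\to P$ is a split epimorphism. We show that the $\cJ$-simple quotient then embeds into the bimodules over an algebra in a finite tensor category $\cT$. We classify all its finitary $2$-representations which are generated by $\cJ$, and the simple transitive ones correspond to the indecomposable exact $\cT$-module categories. The hypothesis holds for all cells of $\cG_A$, for its analogue with a finite dimensional Hopf algebra in place of $G$ (at the cell of projective bimodules), and for all cells of all weakly fiat $2$-categories. For arbitrary cells the answer to the question is negative, even in the presence of right local units, see Proposition~\ref{propcounter}.

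The closest general results assume the existence of duals. For fiat $2$-categories, there is the double centralizer theorem of \cite{MMMTZ}. Stroi\'nski \cite{St2} characterized finite tensor categories among abelianizations of rigid semigroup categories. Building on \cite{CSZ}, D\'ecoppet and Stroi\'nski \cite{DS} developed Morita theory for finite monoidal categories whose projective objects have duals, and determined when such a category is Morita equivalent to a finite tensor category. Once projective objects are known to have duals, Subsection~\ref{s3.3} is close to their work, and the weakly fiat case of Theorem~\ref{thmmain} is close to a combination of these papers. The new ingredient here is Proposition~\ref{propdual}, which \emph{constructs} the duals by a Perron--Frobenius argument. As a by-product, every weakly rigid finite semisimple monoidal category with simple unit is a fusion category. For braided categories, this is due to Etingof and Penneys \cite{EP}.

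Section~\ref{s2} fixes notation and recalls the results that we use. Section~\ref{s3} treats abelian monoidal categories, Section~\ref{s4} contains the main theorem and the counterexample, and Section~\ref{s5} deals with $\cG_A$.

\section{Preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

The field $\Bbbk$ is algebraically closed, of characteristic $p\geq 0$. Categories and functors are $\Bbbk$-linear, and $\vect$ is the category of finite dimensional vector spaces. A category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. It is \emph{finitary} if it is equivalent to the category $\proj\cM$ of projective objects in a finite category $\cM$. We write $\add$ for closure under finite direct sums and summands.

For finitary $\mathcal{A}$, let $\overline{\mathcal{A}}$ be the finite category of functors $\mathcal{A}^{\mathrm{op}}\to\vect$. We identify $\mathcal{A}$ with $\proj\overline{\mathcal{A}}$. Functors between finitary categories, in one or several variables, extend essentially uniquely to functors which are right exact in each variable. Natural transformations extend uniquely.

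A morphism is \emph{split} if it is isomorphic to the direct sum of an identity and a zero morphism. A morphism between projective objects is split if and only if its cokernel is projective.

\subsection{Finitary $2$-categories and $2$-representations}\label{s2.2}

By summing over all objects, we view a finitary $2$-category $\cC$ as a finitary category with a bilinear monoidal structure, whose unit $\one$ may be decomposable. This does not affect the $2$-representation theory, see \cite[Subsection~2.4]{MMMTZ}. A \emph{finitary $2$-representation} is then a finitary left $\cC$-module category $\bM$, and $\overline{\bM}$ is its \emph{abelianization}. We suppress coherence isomorphisms. Juxtaposition denotes the product and the action, so $C\alpha=\id_C\ch\alpha$ for a $1$-morphism $C$ and a $2$-morphism $\alpha$. In a \emph{weakly fiat} $2$-category, every $1$-morphism has a left and a right adjoint.

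A non-zero $\bM$ is \emph{simple transitive} if it has no non-zero proper $\cC$-stable ideal. In this case every non-zero $\cC$-stable subcategory closed under $\add$ equals $\bM$, as the morphisms factoring through it form a stable ideal.

\subsection{Cells and simple quotients}\label{s2.3}

For indecomposable $1$-morphisms, $P\leq_J Q$ means that $Q$ is a summand of some $CPC'$. The equivalence classes of this preorder are the \emph{two-sided cells}. Among the cells not annihilating a simple transitive $2$-representation there is a greatest one, its \emph{apex}, see \cite[Subsection~3.2]{CM}.

Fix a cell $\cJ$. Let $\cR$ be the sum of all $2$-ideals which contain $\id_P$ for no $P\in\cJ$. As these $P$ have local endomorphism algebras, $\cR$ has the same property. The \emph{$\cJ$-simple quotient} is $\cC_{\cJ}:=\cC/\cR$, and $\cC$ is \emph{$\cJ$-simple} if $\cR=0$. All indecomposable $H\not\leq_J\cJ$ vanish in $\cC_{\cJ}$. Hence, in $\cC_{\cJ}$, the subcategory $\add\cJ$ is closed under multiplication by arbitrary $1$-morphisms on both sides.

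The following is well known for fiat $2$-categories, cf.\ \cite{MMMTZ}.

\begin{lemma}\label{lemapex}
The simple transitive $2$-representations of $\cC$ with apex $\cJ$ are the simple transitive $2$-representations of $\cC_{\cJ}$ which are not annihilated by $\cJ$.
\end{lemma}

\begin{proof}
We only need to show that $\cR$ annihilates a simple transitive $\bM$ with apex $\cJ$. We may assume that all indecomposable $H\not\leq_J\cJ$ have been factored out. The restriction $\cR'$ of $\cR$ to $\add\cJ$ lies in the radical, so it is nilpotent. Let $\cI_n$ be the stable ideal of $\bM$ generated by all $\alpha X$ with $\alpha\in(\cR')^n$ and $X\in\bM$.

Suppose that $\cI_1\neq0$. Then, for every $X$, we can write $\id_X=\sum_i f_i\circ\beta_iX_i\circ g_i$ with $\beta_i\in\cR'$. For $\alpha\colon C\to C'$ in $(\cR')^n$, we obtain
\[
\alpha X=\sum_i C'f_i\circ(\alpha\ch\beta_i)X_i\circ Cg_i .
\]
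The interchange law gives $\alpha\ch\beta_i\in(\cR')^{n+1}$. Thus $\cI_n\subset\cI_{n+1}$ for all $n$, contradicting nilpotency. So $\cI_1=0$. Consequently $\alpha PX=0$ for all $\alpha\in\cR$, $P\in\cJ$ and $X\in\bM$. It remains to note that $\bM=\add(\cJ\bM)$.
\end{proof}

\subsection{Algebras and module categories}\label{s2.4}

A \emph{finite monoidal category} $\cB$ is a finite category with a monoidal structure which is right exact in each variable. No duals are assumed. A \emph{finite module category} over $\cB$ is a finite category with a left action, also written $\otimes$, which is right exact in each variable. Together with right exact module functors, these form a $2$-category $\Mod(\cB)$.

Let $B$ be an algebra in $\cB$. The category ${}_B\cB_B$ of bimodules is a finite monoidal category under $\otimes_B$. For $\cM\in\Mod(\cB)$, the category ${}_B\cM$ of left $B$-modules in $\cM$ is a finite module category over ${}_B\cB_B$. This defines a pseudofunctor
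\[
\Gamma_B\colon\Mod(\cB)\to\Mod({}_B\cB_B).
\]
If $F\in\cB$ and $X\in\cM$ are projective generators, then so are $B\otimes F\otimes B\in{}_B\cB_B$ and $B\otimes X\in{}_B\cM$. An algebra in ${}_B\cB_B$ is the same as an algebra $A$ in $\cB$ with a homomorphism $B\to A$. In this case, there are compatible identifications
\begin{equation}\label{eqtower}
{}_A({}_B\cB_B)_A={}_A\cB_A\qquad\text{and}\qquad{}_A({}_B\cM)={}_A\cM .
\end{equation}

\subsection{Finite tensor categories}\label{s2.5}

We follow \cite{EGNO}. A \emph{left dual} $N^*$ of $N$ comes with morphisms $\ev\colon N^*\otimes N\to\one$ and $\one\to N\otimes N^*$, and $N^*\otimes-$ is left adjoint to $N\otimes-$. A \emph{finite tensor category} $\cT$ is a finite monoidal category with simple unit in which all objects have left and right duals. In such a category, $P\otimes M$ is projective whenever $P$ is. A finite $\cT$-module category $\cN$ is \emph{exact} if $P\otimes X$ is projective for all projective $P\in\cT$ and all $X\in\cN$. We use the following results of Etingof and Ostrik.

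\begin{enumerate}[(E1)]
\item If $\cN$ is indecomposable and exact and $X,Y\in\cN$ are simple, then $Y$ is a subquotient of $V\otimes X$ for some $V\in\cT$, see \cite[Section~7.6]{EGNO}.
\item If $\cN$ is indecomposable and exact, then the indecomposable exact module categories over $\cT$ are in bijection with those over the tensor category of right exact module endofunctors of $\cN$, see \cite[Section~7.12]{EGNO}.
\item Let $G$ be a finite group and $p$ be arbitrary. Let $\Pi(G)$ be the set of $G$-conjugacy classes of pairs $(K,\omega)$ with $K\leq G$ and $\omega\in H^2(K,\Bbbk^*)$. Sending $(K,\omega)$ to the category of modules over the twisted group algebra $\Bbbk_\omega K$ is a bijection from $\Pi(G)$ to the set of equivalence classes of indecomposable exact $\Rep(G)$-module categories, see \cite[Section~4.1]{EO}. The semisimple case is in \cite{Os}.
\end{enumerate}

\section{Saturated monoidal categories and their module categories}\label{s3}

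\subsection{Weights and splitting}\label{s3.1}

Let $\cP\neq0$ be a finitary category with an associative tensor product, possibly without unit. Let $P_1,\dots,P_r$ be its indecomposable objects and $F$ an additive generator. We call $\cP$ \emph{unicellular} if $\add(F\otimes P\otimes F)=\cP$ for every non-zero $P\in\cP$.

The next two lemmas are versions of results in \cite{KM} and of the argument behind \cite[Theorem~2]{KMMZ}, respectively. We include proofs, as we need them without adjunctions.

\begin{lemma}\label{lemweights}
If $\cP$ is unicellular, then there are real numbers $c_i>0$ such that $\sum_ic_i[P_i]$ is an idempotent in the real split Grothendieck ring of $\cP$.
\end{lemma}

\begin{proof}
Put $t=\sum_i[P_i]$. The matrix of $\tau\colon x\mapsto txt$ has positive entries. By the Perron--Frobenius theorem, there are $\lambda>0$ and an element $v$ with positive coefficients such that $\lambda^{-n}\tau^n(x)$ converges to a positive multiple of $v$ for every $x\neq0$ with non-negative coefficients. We have $(\lambda^{-n}\tau^n(t))^2=\lambda^{-2n}\tau^{2n}(t^2)$. Hence $v^2$ is a positive multiple of $v$, and we can rescale $v$.
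\end{proof}

Thus, for every additive real valued function $\phi$ on isomorphism classes in $\cP$,
\begin{equation}\label{eqweights}
\sum_{i,j}c_ic_j\,\phi(P_i\otimes P_j)=\sum_ic_i\,\phi(P_i).
\end{equation}

\begin{lemma}\label{lemsplit}
Let $T_1,\dots,T_m$ be endofunctors of a finitary category such that $T_iT_j\cong\bigoplus_kT_k^{\oplus n_{ij}^k}$. Assume that there are $d_i>0$ with $\sum_{i,j}d_id_jn_{ij}^k=d_k$ for all $k$. Assume also that, for every morphism $f\neq0$, some $T_if$ is not in the radical. Then $T_if$ is split for all $i$ and $f$.
\end{lemma}

\begin{proof}
Let $\#X$ be the number of indecomposable summands of $X$, and put $w(X)=\sum_id_i\#(T_iX)$. Then $w(X)>0$ for $X\neq0$, and $\sum_id_iw(T_iX)=w(X)$.

Every morphism $g$ is isomorphic to $\id_Y\oplus g^\circ$ with $g^\circ$ in the radical, and $Y$ is unique up to isomorphism. Put $r(g)=w(Y)$ and $s(g)=\sum_id_ir(T_ig)$. Both functions are additive on direct sums, and $s(g)>0$ for $g\neq0$. Since $s(\id_Y)=w(Y)$, we have $s(g)=r(g)+s(g^\circ)$. Therefore
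\[
s(f)=\sum_jd_js(T_jf)=\sum_jd_jr(T_jf)+\sum_jd_js\big((T_jf)^\circ\big)
=s(f)+\sum_jd_js\big((T_jf)^\circ\big).
\]
Hence all $(T_jf)^\circ$ are zero.
\end{proof}

\subsection{Existence of duals}\label{s3.2}

Let $\cB\neq0$ be a finite monoidal category and $F$ a projective generator. We call $\cB$ \emph{saturated} if $F\otimes M\otimes F$ is a projective generator for every non-zero $M\in\cB$. We call a non-zero $\cM\in\Mod(\cB)$ \emph{saturated} if $F\otimes X$ is a projective generator of $\cM$ for every non-zero $X\in\cM$. Neither notion depends on $F$. We choose $F$ so that there is an epimorphism $\epsilon\colon F\to\one$.

If $\cB$ is saturated, then $\proj\cB$ is closed under $\otimes$ (take $M=\one$) and unicellular. For projective $P$, the epimorphisms $P\otimes\epsilon$ and $\epsilon\otimes P$ split.

\begin{lemma}\label{lemflat}
If $\cB$ is saturated and $P$ is projective, then $P\otimes-$ and $-\otimes P$ are exact.
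\end{lemma}

\begin{proof}
Put $T=F\otimes-\otimes F$ and $e=\epsilon\otimes-\otimes\epsilon\colon T\to\mathrm{Id}$. Sections of $F\otimes\epsilon$ and $\epsilon\otimes F$ give a natural section $\sigma$ of $Te\colon TT\to T$.

Let $\iota\colon M\to M'$ be a monomorphism. The source, target and cokernel of $T\iota$ are projective. So $T\iota$ is split, and $\ker(TT\iota)=T(\ker T\iota)$. As $\iota\circ e_M=e_{M'}\circ T\iota$, the morphism $e_M$ vanishes on $\ker T\iota$. Hence $Te_M$ vanishes on $\ker(TT\iota)$. But $\sigma_M$ maps $\ker T\iota$ into $\ker(TT\iota)$, and $Te_M\circ\sigma_M=\id$. Thus $\ker T\iota=0$, and $T$ is exact.

The functor $T(P\otimes-)$ is a summand of a sum of copies of $T$, so it is exact as well. Since $T$ is exact and annihilates no non-zero object, $P\otimes-$ is exact. The other case is symmetric.
\end{proof}

\begin{proposition}\label{propdual}
Let $\cB$ be saturated and $N\in\cB$. If $F\otimes N$ is projective, then $N$ has a left dual. If $N\otimes F$ is projective, then $N$ has a right dual. In particular, projective objects have both duals.
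\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the first claim. The right exact functor $-\otimes N$ has a right adjoint $\Phi$, which is exact because $-\otimes N$ preserves projectives. Let
\[
\theta_{M,Z}\colon M\otimes\Phi(Z)\to\Phi(M\otimes Z)
\]
be adjoint to the morphism $M\otimes\Phi(Z)\otimes N\to M\otimes Z$ given by the counit. Then
\begin{equation}\label{eqlax}
\theta_{\one,Z}=\id,\qquad
\theta_{M\otimes M',Z}=\theta_{M,M'\otimes Z}\circ(M\otimes\theta_{M',Z}).
\end{equation}
We will show that $\theta$ is invertible. Take the $c_i$ of Lemma~\ref{lemweights} for $\proj\cB$, and put
\[
\ell(M)=\sum_ic_i\,\mathrm{length}(P_i\otimes M).
\]
By Lemma~\ref{lemflat}, $\ell$ is additive on short exact sequences. It is positive on $M\neq0$, since $M$ is a quotient of $F\otimes M$. By \eqref{eqweights},
\begin{equation}\label{eqell}
\sum_ic_i\,\ell(P_i\otimes M)=\ell(M).
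\end{equation}

{\bf Step 1: $\theta_{P,Z}$ is a monomorphism for projective $P$.}
Fix $Z$ and put $K(M)=\ker\theta_{M,Z}$. This is an additive subfunctor of $-\otimes\Phi(Z)$, and $K(\one)=0$. By \eqref{eqlax} and Lemma~\ref{lemflat}, we have inclusions
\[
P_i\otimes K(P_j)\subset K(P_i\otimes P_j)
\]
of subobjects of $P_i\otimes P_j\otimes\Phi(Z)$. On the other hand, \eqref{eqell} and \eqref{eqweights} give
\[
\sum_{i,j}c_ic_j\,\ell\big(P_i\otimes K(P_j)\big)=\sum_jc_j\,\ell\big(K(P_j)\big)
=\sum_{i,j}c_ic_j\,\ell\big(K(P_i\otimes P_j)\big).
\]
So all these inclusions are equalities. By additivity, $K(P\otimes F)=P\otimes K(F)$.

The morphism $K(P\otimes\epsilon)\colon K(P\otimes F)\to K(P)$ is an epimorphism, because $P\otimes\epsilon$ is a split epimorphism. It is also the restriction of $P\otimes\epsilon\otimes\Phi(Z)$ to $P\otimes K(F)$. This restriction is zero, because $\epsilon\otimes\Phi(Z)$ maps $K(F)$ into $K(\one)=0$. Hence $K(P)=0$.

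{\bf Step 2: $\theta$ is invertible.}
Again by \eqref{eqell} and \eqref{eqweights},
\[
\sum_{i,j}c_ic_j\,\ell\big(P_i\otimes\Phi(P_j)\big)=\sum_jc_j\,\ell\big(\Phi(P_j)\big)
=\sum_{i,j}c_ic_j\,\ell\big(\Phi(P_i\otimes P_j)\big).
\]
So all the monomorphisms $\theta_{P_i,P_j}$ are isomorphisms. The source and the target of $\theta_{M,Z}$ are right exact in $M$ and in $Z$. Hence every $\theta_{M,Z}$ is an isomorphism.

Let $\ev\colon\Phi(\one)\otimes N\to\one$ be the counit. Invertibility of $\theta_{M,\one}$ means that
\[
\Hom(M',M\otimes\Phi(\one))\to\Hom(M'\otimes N,M),\qquad f\mapsto(M\otimes\ev)\circ(f\otimes N),
\]
is bijective for all $M$ and $M'$. Thus $\Phi(\one)$ is a left dual of $N$.
\end{proof}

\begin{corollary}\label{corrigid}
A finite monoidal category is a finite tensor category if and only if it is saturated and its unit is simple.
\end{corollary}

\begin{proof}
Let $\cB$ be a finite tensor category and $M\neq0$. Then $\ev_M$ is an epimorphism, so each projective $P$ is a summand of $(P\otimes M^*)\otimes M$. Hence $F\otimes M$ is a projective generator. Applying this to $M\otimes F\neq0$ shows that $\cB$ is saturated.

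Conversely, let $\cB$ be saturated with simple unit, and let $f\colon P\to Q$ be a non-zero morphism between projectives. By Proposition~\ref{propdual}, $Q^*$ exists. The morphism $\ev_Q\circ(Q^*\otimes f)$ is non-zero, so it is an epimorphism onto $\one$. Choose an epimorphism $h\colon H\to Q^*$ with $H$ projective. Then
\[
\ev_Q\circ(h\otimes Q)\circ(H\otimes f)\colon H\otimes P\to\one
\]
is an epimorphism. It splits after applying $F\otimes-$, so $\id_F$ factors through $F\otimes H\otimes f$. Hence some $P_i\otimes f$ is not in the radical.

By Lemma~\ref{lemsplit}, applied to $T_i=P_i\otimes-$ and $d_i=c_i$, all $F\otimes f$ are split. Taking cokernels, $F\otimes N$ is projective for every $N$. By Proposition~\ref{propdual}, all objects have left duals. Right duals are obtained by symmetry.
\end{proof}

\begin{remark}\label{remfusion}
Let $\cB$ be finite and semisimple with simple unit. Assume that, for each simple $X$, the unit is a summand of some $Y\otimes X\otimes Y'$. This holds, for instance, if $\cB$ is weakly rigid as in \cite{EP}. Then $\cB$ is saturated, so it is a fusion category by Corollary~\ref{corrigid}.
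\end{remark}

\subsection{Morita invariance}\label{s3.3}

The use of the algebra $N\otimes N^*$ in the next proof goes back to the double centralizer theorem of \cite{EO}.

\begin{proposition}\label{propmorita}
Let $\cB$ be saturated and $B$ a non-zero algebra in $\cB$.
\begin{enumerate}[$($i$)$]
\item The category ${}_B\cB_B$ is saturated.
\item There are a non-zero algebra $A$ in ${}_B\cB_B$ and a monoidal equivalence between $\cB$ and ${}_A({}_B\cB_B)_A$ under which $\Gamma_A\Gamma_B$ is equivalent to the identity.
\item $\Gamma_B$ is a biequivalence, and $\cM$ is saturated if and only if ${}_B\cM$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F'=B\otimes F\otimes B$. For a bimodule $M$, we have
\[
F'\otimes_BM\otimes_BF'\cong B\otimes(F\otimes M\otimes F)\otimes B,
\]
which proves Claim~(i).

Put $N=B\otimes F$. As $F\otimes N$ is a projective generator, $N$ has a left dual by Proposition~\ref{propdual}. The right exact functor $N\otimes-$ therefore has a left adjoint, so it is exact. It annihilates no non-zero object, since $\one$ is a quotient of a sum of copies of $F\otimes N$. Hence it reflects isomorphisms.

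The object $A=N\otimes N^*$ is an algebra with multiplication $N\otimes\ev\otimes N^*$. It acts on $N$ from the left and on $N^*$ from the right, and $\ev$ descends to $u\colon N^*\otimes_AN\to\one$. The morphism $N\otimes u$ is the canonical isomorphism $A\otimes_AN\to N$, so $u$ is invertible. Thus $N$ and $N^*$ are mutually inverse bimodules between the algebras $A$ and $\one$. It follows that $M\mapsto N\otimes M\otimes N^*$ is a monoidal equivalence $\cB\to{}_A\cB_A$, and that $X\mapsto N\otimes X$ is a compatible equivalence $\cM\to{}_A\cM$, pseudonatural in $\cM$. The left action of $B$ on $N$ gives an algebra homomorphism $B\to A$. Now Claim~(ii) follows from \eqref{eqtower}.

By Claim~(i), we can also apply Claim~(ii) to the algebra $A$ in ${}_B\cB_B$. This gives an algebra $A'$ such that both $\Gamma_A\Gamma_B$ and $\Gamma_{A'}\Gamma_A$ are biequivalences. Hence $\Gamma_A$ is a biequivalence, and then so is $\Gamma_B$.

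If $\cM$ is saturated, then so is ${}_B\cM$, because $F'\otimes_BX\cong B\otimes(F\otimes X)$. If ${}_B\cM$ is saturated, the same argument shows that ${}_A({}_B\cM)\simeq\cM$ is saturated.
\end{proof}

\begin{theorem}\label{thmsat}
A finite monoidal category $\cB$ is saturated if and only if it is monoidally equivalent to ${}_A\cT_A$, for a non-zero algebra $A$ in a finite tensor category $\cT$. For every such $\cT$ and $A$, the assignment $\cN\mapsto{}_A\cN$ is a biequivalence $\Mod(\cT)\to\Mod(\cB)$, and ${}_A\cN$ is saturated if and only if $\cN$ is indecomposable and exact.
\end{theorem}

\begin{proof}
Let $\cB$ be saturated and $L$ a simple quotient of $\one$. Every subobject of $\one$ is a two-sided ideal of the algebra $\one$, so $L$ is an algebra. The category $\cT={}_L\cB_L$ has simple unit and is saturated by Proposition~\ref{propmorita}(i). By Corollary~\ref{corrigid}, it is a finite tensor category. Proposition~\ref{propmorita}(ii) gives $\cB\simeq{}_A\cT_A$.

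The converse and the biequivalence follow from Corollary~\ref{corrigid} and Proposition~\ref{propmorita}, applied to $\cT$. It remains to see that $\cN\in\Mod(\cT)$ is saturated if and only if it is indecomposable and exact. The ``only if'' part is immediate.

Let $\cN$ be indecomposable and exact, let $F$ be a projective generator of $\cT$, and let $X\in\cN$ be non-zero. By (E1), any simple $Y$ is a subquotient of some $V\otimes X$. The functor $F\otimes-$ is exact with projective values, so $F\otimes Y$ is a summand of $F\otimes V\otimes X$. As $Y$ is a quotient of $F\otimes Y$, the projective object $F\otimes X$ is a generator.
\end{proof}

\begin{lemma}\label{lemsimple}
Let $\cB$ be saturated and $0\neq\cM\in\Mod(\cB)$. For projective $P\in\cB$, the endofunctor $P\otimes-$ of $\cM$ is exact and preserves projectives. Moreover, $\cM$ is saturated if and only if $\proj\cM$ has no non-zero proper ideal which is stable under $\proj\cB$.
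\end{lemma}

\begin{proof}
By Proposition~\ref{propdual}, the functor $P\otimes-$ has adjoints on both sides, and they are right exact. This gives the first claim.

Let $\cM$ be saturated and $f\neq0$ a morphism in $\proj\cM$. Then $F\otimes f$ has projective cokernel, so it is split. Its image $F\otimes\mathrm{im}(f)$ is a projective generator. Hence the stable ideal generated by $f$ is everything.

Conversely, assume that there is no non-zero proper stable ideal. The morphisms $f$ for which $F\otimes f$ is in the radical form a proper stable ideal, which is therefore zero. By Lemma~\ref{lemsplit}, all $F\otimes f$ are split, so $F\otimes X$ is projective for all $X\in\cM$. If $X\neq0$, then the morphisms factoring through $\add(F\otimes X)$ form a non-zero stable ideal. Thus $F\otimes X$ is a generator.
\end{proof}

\section{Cells with local units and their simple transitive $2$-representations}\label{s4}

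\subsection{Local units}\label{s4.1}

Let $\cJ$ be a two-sided cell of a finitary $2$-category $\cC$. We say that $\cJ$ has \emph{left local units} if, for every $P\in\cJ$, there is a $2$-morphism $\delta\colon Q\to\one$ in $\cC_{\cJ}$ such that $Q\in\add\cJ$ and $\delta P$ is a split epimorphism. \emph{Right local units} are defined using $P\delta$ instead.

If $P$ has a right adjoint $P'$, then we can take for $\delta$ the counit $PP'\to\one$. Similarly, left adjoints give right local units. So all cells of weakly fiat $2$-categories have local units on both sides.

In this subsection and the next, we assume that $\cJ$ has left local units and that $\cC=\cC_{\cJ}$. Let $\epsilon\colon D\to\one$ be a minimal right $\add\cJ$-approximation. That is, $D\in\add\cJ$, every $2$-morphism from an object of $\add\cJ$ to $\one$ factors through $\epsilon$, and $\epsilon\circ\varphi=\epsilon$ implies that $\varphi$ is invertible. It is given by the projective cover of $\Hom_{\cC}(-,\one)$ in $\overline{\add\cJ}$. Put
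\[
\cP:=\add\{CD\,:\,C\in\cC\}\subset\add\cJ .
\]

\begin{lemma}\label{lemunits}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item The $2$-morphism $\epsilon P$ is a split epimorphism for all $P\in\add\cJ$, and $P\epsilon$ is a split epimorphism for all $P\in\cP$.
\item The category $\cP$ is unicellular.
\item For every $2$-morphism $\alpha\neq0$, there are $P,Q\in\cP$ such that $P\alpha Q$ is not in the radical.
\item If $\cJ$ also has right local units, then $\cP=\add\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\delta$ factors through $\epsilon$. This gives the first half of Claim~(i), so $D\neq0$. In the situation of Claim~(iv), it also shows that every $P\in\cJ$ is a summand of $PD$, which proves that claim.

Let $s$ be a section of $\epsilon D$. The interchange law gives $\epsilon\circ D\epsilon\circ s=\epsilon\circ\epsilon D\circ s=\epsilon$. By minimality, $D\epsilon\circ s$ is invertible. So $D\epsilon$ is a split epimorphism, and Claim~(i) follows.

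Let $P,Q\in\cP$ be indecomposable. Both lie in $\cJ$, so $Q$ is a summand of some $CPC'$. By Claim~(i), $Q$ is a summand of $DQD$ and $P$ is a summand of $DP$. Thus $Q$ is a summand of $(DCD)P(C'D)$, which proves Claim~(ii).

Let $\cI$ be the ideal of all $\alpha\colon C_1\to C_2$ such that $P\alpha Q$ is in the radical for all $P,Q\in\cP$. It is closed under $\alpha\mapsto\alpha C$, as $CQ\in\cP$. If $s$ is a section of $\epsilon C_1Q$, then $\alpha Q=\epsilon C_2Q\circ D\alpha Q\circ s$. Hence $PC\alpha Q$ factors through $(PCD)\alpha Q$, and $\cI$ is also closed under $\alpha\mapsto C\alpha$. As $DDD\neq0$, the $2$-ideal $\cI$ does not contain $\id_D$. So it contains the identity of no element of $\cJ$, and $\cI=0$ by $\cJ$-simplicity.
\end{proof}

We call a finitary $2$-representation $\bM$ of $\cC_{\cJ}$ \emph{$\cJ$-generated} if $\bM=\add(\cJ\bM)$. In this case, $\epsilon X$ is a split epimorphism for all $X\in\bM$. One example is $\cP$, with the action by left multiplication. By Lemma~\ref{lemapex}, the simple transitive $2$-representations with apex $\cJ$ are the $\cJ$-generated ones which are simple transitive.

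\subsection{The abelianization of a cell}\label{s4.2}

Put $\cB:=\overline{\cP}$ and define
\[
\rho\colon\cC\to\cB,\qquad\rho(C)=\Hom_{\cC}(-,C)|_{\cP}.
\]
On $\cP$, this is the Yoneda embedding. The product on $\cP$ extends to an associative right exact product $\otimes$ on $\cB$. For a $\cJ$-generated $\bM$, the action of $\cP$ extends to an associative right exact action of $\cB$ on $\overline{\bM}$. We first have to find a unit; for rigid semigroup categories this is done in \cite{St2}.

For $X,Y\in\bM$, the value of $\rho(C)\otimes X$ at $Y$ is spanned by symbols $[u,h]$, where $P\in\cP$, $u\colon P\to C$ and $h\colon Y\to PX$. The relations are bilinearity and $[u\circ v,h]=[u,vX\circ h]$, for morphisms $v$ in $\cP$. Define a natural morphism
\[
\mu_{C,X}\colon\rho(C)\otimes X\to CX,\qquad[u,h]\mapsto uX\circ h .
\]
In the same way, horizontal composition defines $\mu_{C,C'}\colon\rho(C)\otimes\rho(C')\to\rho(CC')$. We have
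\begin{equation}\label{eqmu}
\mu_{CC',X}\circ(\mu_{C,C'}\otimes X)=\mu_{C,C'X}\circ(\rho(C)\otimes\mu_{C',X}).
\end{equation}
Indeed, take $u\colon P\to C$ and $u'\colon P'\to C'$ which induce epimorphisms onto $\rho(C)$ and $\rho(C')$. After precomposing with $u\otimes u'\otimes X$, both sides become $(u\ch u')X$. The same argument gives the analogue of \eqref{eqmu} for three $1$-morphisms.

\begin{lemma}\label{lemmu}
All $\mu_{C,X}$ and $\mu_{C,C'}$ are isomorphisms. The category $\cB$ is monoidal with unit $U=\rho(\one)$, the functor $\rho$ is monoidal, and $\overline{\bM}\in\Mod(\cB)$.
\end{lemma}

\begin{proof}
Let $s$ be a section of $\epsilon X$. Send $g\colon Y\to CX$ to $[C\epsilon,Cs\circ g]$. This is a right inverse of $\mu_{C,X}$. It is also a left inverse, since
\begin{align*}
[C\epsilon,Cs\circ uX\circ h]&=[C\epsilon,uDX\circ Ps\circ h]=[C\epsilon\circ uD,Ps\circ h]\\
&=[u\circ P\epsilon,Ps\circ h]=[u,P\epsilon X\circ Ps\circ h]=[u,h].
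\end{align*}
Here we used that $uD$ and $P\epsilon$ are morphisms in $\cP$.

For $C=\one$, this shows that $U\otimes-$ is isomorphic to the identity on $\overline{\bM}$, and in particular on $\cB$. The mirror image of the computation, with $C=\one$ and a section of $Q\epsilon$, shows that $Q\otimes U\cong Q$ naturally in $Q\in\cP$. So $-\otimes U$ is isomorphic to the identity as well. Thus $\cB$ is monoidal with unit $U$ and $\overline{\bM}$ is a module category, in the sense of \cite[Definitions~2.1.1 and~7.1.1]{EGNO}.

By \eqref{eqmu} for $\bM=\cP$, the morphism $\mu_{C,C'}\otimes Q$ is invertible for all $Q\in\cP$. By right exactness, so is $\mu_{C,C'}\otimes U$, and hence $\mu_{C,C'}$.
\end{proof}

\begin{proposition}\label{propab}
{\hspace{1mm}}
\begin{enumerate}[$($i$)$]
\item The category $\cB$ is saturated and $\rho$ is faithful.
\item The assignments $\bM\mapsto\overline{\bM}$ and $\cM\mapsto\proj\cM$ are mutually inverse bijections between the equivalence classes of $\cJ$-generated $2$-representations and of finite $\cB$-module categories. Restriction along $\rho$ identifies right exact $\cB$-module functors with right exact $\cC$-module functors.
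\item A $\cJ$-generated $\bM$ is simple transitive if and only if $\overline{\bM}$ is saturated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be an additive generator of $\cP$. By Lemmas~\ref{lemweights} and~\ref{lemunits}, we can apply Lemma~\ref{lemsplit} to the endofunctors $P_i\otimes-\otimes P_j$ of $\cP$, with weights $c_ic_j$. Taking cokernels, $F\otimes M\otimes F$ is projective for all $M\in\cB$. It is non-zero for $M\neq0$, since $\epsilon$ induces an epimorphism $D\to U$. As $\cP$ is unicellular, $F\otimes F\otimes M\otimes F\otimes F$ is then a generator, and it lies in $\add(F\otimes M\otimes F)$. So $\cB$ is saturated. The kernel of $\rho$ is a $2$-ideal not containing $\id_D$, so it is zero. This proves Claim~(i).

Let $\cM\in\Mod(\cB)$ and $X\in\proj\cM$. Then $X$ is a summand of $D\otimes X$. By Lemma~\ref{lemsimple}, the object $\rho(C)\otimes D\otimes X\cong CD\otimes X$ is projective, and hence so is $\rho(C)\otimes X$. Thus $\proj\cM$ is a $\cJ$-generated $2$-representation via $\rho$. By Lemma~\ref{lemmu}, \eqref{eqmu} and uniqueness of right exact extensions, the two assignments are mutually inverse.

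A $\cC$-module structure on a right exact functor restricts to $\cP$, and then extends uniquely to $\cB$. On $\rho(C)$, this extension agrees with the original structure. This follows from naturality with respect to a $2$-morphism $P\to C$ which induces an epimorphism onto $\rho(C)$. In the same way, a natural transformation compatible with the action of $\cP$ is compatible with those of $\cC$ and $\cB$. This proves Claim~(ii).

Finally, let $f\colon X\to Y$ be a morphism in $\bM$ and $s$ a section of $\epsilon X$. Then $Cf=C\epsilon Y\circ CDf\circ Cs$. So every $\cP$-stable ideal of $\bM$ is $\cC$-stable, and Claim~(iii) follows from Lemma~\ref{lemsimple}.
\end{proof}

\subsection{The classification}\label{s4.3}

\begin{theorem}\label{thmmain}
Let $\cC$ be a finitary $2$-category and $\cJ$ a two-sided cell with left local units. Then there are a finite tensor category $\cT$, a non-zero algebra $A$ in $\cT$ and a faithful monoidal functor $\rho\colon\cC_{\cJ}\to{}_A\cT_A$ with the following properties.
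\begin{enumerate}[$($i$)$]
\item The functor $\rho$ restricts to an equivalence $\cP\simeq\proj({}_A\cT_A)$. If $\cJ$ also has right local units, then $\cP=\add\cJ$.
\item The assignment $\cN\mapsto\proj({}_A\cN)$ is a bijection between the equivalence classes of finite $\cT$-module categories and of $\cJ$-generated finitary $2$-representations of $\cC_{\cJ}$. It induces equivalences, compatible with composition, between the categories of right exact $\cT$-module functors $\cN\to\cN'$ and of right exact $\cC$-module functors ${}_A\cN\to{}_A\cN'$.
\item This bijection restricts to a bijection between the equivalence classes of indecomposable exact $\cT$-module categories and of simple transitive $2$-representations of $\cC$ with apex $\cJ$.
\end{enumerate}
For $\cT$ and $A$, one can take any pair with $\overline{\cP}\simeq{}_A\cT_A$ as monoidal categories.
\end{theorem}

\begin{proof}
By Proposition~\ref{propab}(i), the category $\cB=\overline{\cP}$ is saturated and $\rho$ is faithful. So $\cB\simeq{}_A\cT_A$ by Theorem~\ref{thmsat}. Claim~(i) holds by construction and Lemma~\ref{lemunits}(iv). For Claims~(ii) and~(iii), compose the correspondences of Theorem~\ref{thmsat} and Proposition~\ref{propab}, and use Lemma~\ref{lemapex}.
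\end{proof}

Claim~(i) realizes every $\cJ$-simple weakly fiat $2$-category by bimodules. It is an analogue, for arbitrary cells, of the embedding of certain two-element cells into symmetric bimodules in \cite[Theorem~25]{MMZ2}.

\begin{corollary}\label{corbimod}
Let $A$ be any non-zero algebra in a finite tensor category $\cT$. Let $\cC$ be a finitary full monoidal subcategory of ${}_A\cT_A$ which contains $\proj({}_A\cT_A)$ and preserves it under tensoring on either side. Then the indecomposable projective bimodules form a two-sided cell $\cJ_0$, and $\cC$ is $\cJ_0$-simple. This cell has local units on both sides, and Theorem~\ref{thmmain} holds with the given $\cT$ and $A$ and with $\rho$ the inclusion.
\end{corollary}

\begin{proof}
The category ${}_A\cT_A$ is saturated by Theorem~\ref{thmsat}, so $\cJ_0$ is a cell. Let $F$ be a projective generator of ${}_A\cT_A$ and $\alpha\neq0$ a $2$-morphism. Then $F\otimes_A\alpha\otimes_AF$ is split. By Lemma~\ref{lemflat}, its image is the projective generator $F\otimes_A\mathrm{im}(\alpha)\otimes_AF$. So $\cC$ is $\cJ_0$-simple. An epimorphism from a projective bimodule onto $A$ gives local units on both sides. Hence $\cP=\proj({}_A\cT_A)$ and $\overline{\cP}\simeq{}_A\cT_A$.
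\end{proof}

For example, let $A$ be any non-zero finite dimensional module algebra over a finite dimensional Hopf algebra $H$. Then the corollary applies to the category $\cT$ of finite dimensional $H$-modules and $\cC=\add\{A,\,A\otimes H\otimes A\}$.

\subsection{A counterexample}\label{s4.4}

Non-fiat $2$-categories can have unexpectedly many simple transitive $2$-representations, see \cite{St1}. The following small example shows that the hypothesis of Theorem~\ref{thmmain} cannot be dropped, and that its side matters.

\begin{proposition}\label{propcounter}
There is a finitary $2$-category with a two-sided cell $\cJ$ which has right local units, and for which no finite tensor category $\cT$ has the following property: the indecomposable exact $\cT$-module categories correspond bijectively to the simple transitive $2$-representations with apex $\cJ$, in a way which preserves the monoidal categories of right exact endomorphisms of the abelianizations.
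\end{proposition}

\begin{proof}
Consider the monoid $\{1,a,b\}$ in which $xy=x$ for $x,y\in\{a,b\}$. The partial order generated by $a\leq1$ and $a\leq b$ is compatible with multiplication, so the poset is a strict monoidal category. Let $\cC$ be the additive closure of its linearization. Then $\cJ=\{a,b\}$ is a two-sided cell, and $a\to1$ provides right local units.

Let $\bM_1=\vect$, where $1$, $a$, $b$ and both arrows act as identities. Let $\bM_2=\add\cJ$, with the action by left multiplication. Multiplication by $a$ and by $b$ turns the arrow $a\to b$, as well as either identity, into $\id_a$ and $\id_b$, respectively. So $\bM_1$ and $\bM_2$ are both simple transitive with apex $\cJ$. They are not equivalent, as they have one and two indecomposable objects, respectively.

An endomorphism of $\overline{\bM_1}=\vect$ is a vector space $V$ with automorphisms $\zeta_x$ which are multiplicative in $x\in\{1,a,b\}$. As each $x$ is idempotent, $\zeta_x=\id_V$. So the endomorphisms of $\overline{\bM_1}$ form the tensor category $\vect$. By (E2), a category $\cT$ as in the statement would have only one indecomposable exact module category, a contradiction.
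\end{proof}

\section{Symmetric bimodules for arbitrary group actions}\label{s5}

\subsection{The $2$-category $\cG_A$}\label{s5.1}

Let $G$ be any finite group acting by automorphisms on any non-zero finite dimensional algebra $A$. Then $A$ is an algebra in $\cT=\Rep(G)$, and ${}_A\cT_A$ is the category of $G$-equivariant, or \emph{symmetric}, bimodules. In this section $\otimes=\otimes_\Bbbk$.

For $V\in\Rep(G)$, we have symmetric bimodules $A\otimes V$ and $A\otimes V\otimes A$, with diagonal $G$-action. In the first one, $A$ acts on the first factor from both sides. Tensoring either of them over $A$ with $A\otimes W$, on either side, replaces $V$ by $V\otimes W$. Also, $V\otimes\Bbbk G$ is a free $\Bbbk G$-module. Hence
\[
\cG_A:=\add\{A,\;A\otimes\Bbbk G,\;A\otimes\Bbbk G\otimes A\}
\]
is a finitary full monoidal subcategory of ${}_A\cT_A$. Its third generator is a projective generator of ${}_A\cT_A$, and $\cG_A$ satisfies the assumptions of Corollary~\ref{corbimod}.

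The last two generators are induced from the ordinary bimodules $A$ and $A\otimes A$. If $p\nmid|G|$, then $A$ is a summand of $A\otimes\Bbbk G$, and induction identifies the idempotent completed skew category used in \cite{MMZ2} with ${}_A\cT_A$. So, under the assumptions of \cite{MMZ2}, we recover the $2$-category $\cG_A$ defined there. If $p$ divides $|G|$, our definition adjoins the identity $1$-morphism which may otherwise be missing.

Let $e_1,\dots,e_n$ represent the $G$-orbits of primitive central idempotents of $A$. Let $G_i$ be the stabilizer of $e_i$, and let $\one_i$ be the sum of the blocks in the orbit of $Ae_i$. Put
\[
\cL_i=\add\{\one_i,\;\one_i\otimes\Bbbk G\}\subset\cG_A,\qquad
\cS_i=\add\{\Bbbk,\;\Bbbk G_i\}\subset\Rep(G_i).
\]

\begin{lemma}\label{lempi}
There is a full and essentially surjective monoidal functor $\pi_i\colon\cL_i\to\cS_i$ with nilpotent kernel, which sends $\one_i\otimes V$ to $V$. If $Ae_i$ is not simple, then $\pi_i$ annihilates all morphisms which factor through a projective symmetric bimodule.
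\end{lemma}

\begin{proof}
Let $Z_i$ be the center of $Ae_i$. It is a local algebra, and its character $\lambda_i\colon Z_i\to\Bbbk$ is $G_i$-invariant. Restriction to the block $Ae_i$ gives an isomorphism
\[
\Hom_{\cG_A}(\one_i\otimes V,\one_i\otimes W)\cong\big(Z_i\otimes\Hom_\Bbbk(V,W)\big)^{G_i}.
\]
Define $\pi_i$ by applying $\lambda_i$, and extend it to summands. It respects both compositions, as $\lambda_i$ is multiplicative. It is full, as $\Bbbk e_i\subset Z_i$ is an equivariant section of $\lambda_i$. Its kernel is nilpotent, as $\ker\lambda_i$ is. Since idempotents lift and $\Bbbk G$ is free over $\Bbbk G_i$, it is essentially surjective.

A projective symmetric bimodule is projective as an ordinary bimodule. So, if a morphism factors through one, then each of its matrix coefficients $z\in Z_i$ is an endomorphism of $Ae_i$ which factors through a projective bimodule. If $\lambda_i(z)\neq0$, then $z$ is invertible and $Ae_i$ is a projective bimodule. In that case the block $Ae_i$ is separable, hence simple.
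\end{proof}

\subsection{Cells and simple transitive $2$-representations of $\cG_A$}\label{s5.2}

Recall the set $\Pi(G)$ from (E3). The algebra $A\rtimes_\omega K$ is $A\otimes\Bbbk_\omega K$ with the relations $ga=g(a)g$, for $g\in K$ and $a\in A$.

\begin{theorem}\label{thmsym}
For any $G$, $A$ and $p$ as above, the following is a complete and irredundant list of the two-sided cells of $\cG_A$ and of the equivalence classes of simple transitive $2$-representations having them as apex.
\begin{enumerate}[$($a$)$]
\item The cell $\cJ_0$ of indecomposable projective symmetric bimodules. Its simple transitive $2$-representations are in bijection with $\Pi(G)$. The pair $(K,\omega)$ corresponds to the category of projective $A\rtimes_\omega K$-modules, on which $M\in\cG_A$ acts by $M\otimes_A-$, with diagonal action of $K$.
\item For each $i$ such that $Ae_i$ is not simple, the cell $\cJ_i$ of indecomposable summands of $\one_i\otimes\Bbbk G$. Its simple transitive $2$-representations are in bijection with $\Pi(G_i)$. The pair $(K,\omega)$ corresponds to the category of projective $\Bbbk_\omega K$-modules, on which $\one_i\otimes V$ acts by $V\otimes-$.
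\item For each $i$ such that $p$ divides $|G_i|$, the cell $\{\one_i\}$. It has exactly one simple transitive $2$-representation.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(a) follows from Corollary~\ref{corbimod} and (E3). Indeed, if $\cN$ is the category of $\Bbbk_\omega K$-modules, then ${}_A\cN$ is the category of $A\rtimes_\omega K$-modules.

Every indecomposable $1$-morphism outside $\cJ_0$ lies in a unique $\cL_i$. There are no non-zero morphisms or products between $\cL_i$ and $\cL_j$ for $i\neq j$. By Lemma~\ref{lempi}, the functor $\pi_i$ induces a bijection between the isomorphism classes of indecomposable objects in $\cL_i$ and in $\cS_i$. In particular, $\one_i$ is indecomposable, and it is a summand of $\one_i\otimes\Bbbk G$ if and only if $p\nmid|G_i|$. If $Ae_i$ is simple, then $\one_i$ is projective as an ordinary bimodule. In that case the induced bimodule $\one_i\otimes\Bbbk G$ lies in $\add\cJ_0$. So every indecomposable $1$-morphism occurs in our list.

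Assume that $Ae_i$ is not simple. By Lemma~\ref{lempi}, $\pi_i$ extends to a full monoidal functor $\cG_A\to\cS_i$ which annihilates $\cJ_0$ and all $\cL_j$ with $j\neq i$. It annihilates no non-zero object of $\cL_i$, and it identifies $\cJ_i$ with the set of indecomposable projective $\Bbbk G_i$-modules. By Corollary~\ref{corbimod} for the algebra $\Bbbk$ in $\Rep(G_i)$, this set is a two-sided cell of $\cS_i$, with respect to which $\cS_i$ is simple. Hence $\cJ_i$ is a two-sided cell of $\cG_A$, distinct from the others in the list, and the $\cJ_i$-simple quotient of $\cG_A$ is $\cS_i$. Part~(b) now follows from Lemma~\ref{lemapex}, Corollary~\ref{corbimod} and (E3).

Finally, assume that $p$ divides $|G_i|$. Then $\one_i$ is not a summand of $\one_i\otimes\Bbbk G$. It is not projective either, since it is a quotient of $\one_i\otimes\Bbbk G$. So $\one_i$ does not belong to $\add\{A\otimes\Bbbk G,\,A\otimes\Bbbk G\otimes A\}$, which is closed under multiplication by $\cG_A$ on both sides. The indecomposables outside this subcategory are among the pairwise orthogonal $\one_j$. Thus $H\leq_J\one_i$ forces $H\cong\one_i$. Therefore $\{\one_i\}$ is a cell, and the corresponding simple quotient is $\vect$. Part~(c) follows from Lemma~\ref{lemapex} and Corollary~\ref{corbimod} for $\cT=\vect$.
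\end{proof}

Under the assumptions of \cite[Theorem~17]{MMZ2}, we have $G_i=G$ for all $i$, conjugation acts trivially on pairs, and case~(c) does not occur. So we recover that theorem. Beyond the simple transitive case, Theorem~\ref{thmmain}(ii) shows that the $\cJ_0$-generated finitary $2$-representations of $\cG_A$ are classified by the finite $\Rep(G)$-module categories, independently of $A$.

\subsection{An example}\label{s5.3}

Let $p=2$, let $\Lambda$ be the algebra of upper triangular $2\times2$ matrices, and let $G=S_3$ permute the factors of $A=\Lambda\times\Lambda\times\Lambda$. Here $G$ is not abelian, its order is divisible by $p$, it moves the blocks, and $A$ is not self-injective.

There is one orbit of blocks, with stabilizer of order two. The group $S_3$ has four conjugacy classes of subgroups, and $H^2(K,\Bbbk^*)$ is trivial for each of them. By Theorem~\ref{thmsym}, the $2$-category $\cG_A$ has three two-sided cells, namely $\cJ_0$, $\cJ_1$ and $\{\one\}$. They are the apexes of four, two and one simple transitive $2$-representations, respectively.

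\end{document}
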